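\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\def\P{\mathbb{P}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}

\title[The Eisenbud-Goto bound for rational singularities]{The Eisenbud-Goto bound for varieties with rational singularities and no intermediate cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N05, 14B05, 13D02}
\keywords{Castelnuovo-Mumford regularity, rational singularity, Buchsbaum-Rim complex, projection, Fano variety}

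\begin{document}

\begin{abstract}
We prove a sharp Castelnuovo-Mumford regularity bound for a class of singular varieties of arbitrary dimension. Let $X\subseteq\P^r$ be a non-degenerate projective variety of dimension $n$, degree $d$ and codimension $e$, with rational singularities outside a finite set and with Cohen-Macaulay section ring. If $r\geq 2n+1$, then $\reg(X)\leq d-e+1$, as conjectured by Eisenbud and Goto. This applies to every embedding of a log Fano variety in that range. For smaller $r$ we obtain the bound up to an explicit error. The proof rests on a filtration of the Buchsbaum-Rim complex and on a global form of the Brian\c{c}on-Skoda theorem.
\end{abstract}

\maketitle

\section{Introduction}

\noindent All varieties in this paper are integral and defined over $\C$. Let $X\subseteq\P^r$ be a non-degenerate projective variety of dimension $n\geq1$, degree $d$ and codimension $e\geq 1$. Its \emph{Castelnuovo-Mumford regularity} $\reg(X)$ is the least $m$ such that $H^i(\P^r,\mathcal{I}_{X}(m-i))=0$ for every $i>0$. Thus $\reg(X)\leq m$ means that $\sO_X$ is $(m-1)$-regular and that every section of $\sO_X(m-1)$ extends to $\P^r$. In that case the ideal of $X$ is generated in degrees at most $m$.

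The \emph{regularity conjecture} of Eisenbud and Goto \cite{EG} is the inequality
$$
\reg(X)\leq d-e+1.
$$
It holds for curves \cite{GLP}, for smooth and mildly singular surfaces \cite{L}, \cite{Ni}, and for arithmetically Cohen-Macaulay or Buchsbaum varieties \cite{EG}, \cite{SV}. For smooth threefolds see \cite{R}, \cite{Kw}. For smooth varieties of any dimension, Bertram, Ein and Lazarsfeld \cite{BEL} proved $\reg(X)\leq\min\{e,n+1\}(d-1)+1$.

McCullough and Peeva \cite{MP} disproved the conjecture with singular examples, and Choe \cite{Ch} gave further ones. This raises the question of which singularities are compatible with the bound. Niu and Park \cite{NP} showed that a threefold with rational singularities satisfies $\reg(X)\leq d-e+2$, and their paper is our starting point. They analyze every fiber of a general projection to a hypersurface. Such an analysis is out of reach in high dimension, where the fibers can be very long even for smooth $X$ (see \cite{BE}).

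Here we obtain the exact bound for rational singularities in all dimensions, under one cohomological and one numerical hypothesis. We say that $X$ has \emph{no intermediate cohomology} if
\begin{equation}\tag{$\star$}\label{star}
H^i(X,\sO_X(k))=0\quad\text{for all } 0<i<n \text{ and all } k\in\mathbb{Z}.
\end{equation}
Equivalently, the section ring $\bigoplus_k H^0(X,\sO_X(k))$ is Cohen-Macaulay. The condition depends only on $(X,\sO_X(1))$, and it assumes nothing about the groups $H^1(\P^r,\mathcal{I}_X(k))$, which are the difficult part of the conjecture. For instance, every curve satisfies it.

\begin{theorem}\label{main}
Let $X\subseteq\P^r$ be a non-degenerate projective variety of dimension $n$, degree $d$ and codimension $e$. Suppose that $X$ has rational singularities outside a finite set and has no intermediate cohomology. If $r\geq 2n+1$, then
$$
\reg(X)\leq d-e+1.
$$
\end{theorem}

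For $n=1$ this is the inequality of Gruson, Lazarsfeld and Peskine. It is sharp in every dimension: a general divisor of type $(m,1)$ on $\P^1\times\P^n\subseteq\P^{2n+1}$, with $m\geq2$, is a smooth rational scroll that satisfies \eqref{star}, has $d-e+1=m$, and has $m$-secant lines. The hypotheses hold for many varieties arising in birational geometry.

\begin{corollary}\label{cor}
Let $X\subseteq\P^r$ be non-degenerate of dimension $n$, with $r\geq 2n+1$. Then $\reg(X)\leq d-e+1$ in each of the following cases.
\begin{enumerate}[\indent$(1)$]
\item $X$ is log Fano, that is, some pair $(X,\Delta)$ is klt with $-(K_X+\Delta)$ ample. This includes all normal projective toric varieties.
\item $X$ is klt, $K_X$ is numerically trivial, and $H^i(X,\sO_X)=0$ for $0<i<n$.
\item $X$ is an isomorphic projection of an arithmetically Cohen-Macaulay variety with rational or isolated singularities.
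\end{enumerate}
\end{corollary}

The closest earlier results in arbitrary dimension concern isomorphic projections of varieties with property $N_2$ \cite{KP}, smooth rational scrolls \cite{NPs}, and special toric varieties \cite{PS}, \cite{HH}, \cite{T}, \cite{GGG}.

Our second result treats the remaining codimensions and restricts the cases of equality. By the sectional genus we mean the arithmetic genus of a general curve section.

\begin{theorem}\label{main2}
Let $X\subseteq\P^r$ be a non-degenerate projective variety with rational singularities outside a finite set and no intermediate cohomology. Put $s:=\reg(\sO_X)$.
\begin{enumerate}[\indent$(1)$]
\item If $e\leq n$, then $\reg(X)\leq d-e+1+(s-1)(n+1-e)$.
\item If $e\geq n+2$ and $X$ has sectional genus at least $2$, then $\reg(X)\leq d-e$.
\end{enumerate}
\end{theorem}

A log Fano variety has $s\leq n$, so it satisfies $\reg(X)\leq d-e+1+(n-1)^2$ in every codimension. We do not settle the conjecture for all smooth varieties or for all varieties with rational singularities. Remark \ref{limits} explains what is missing.

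To prove these theorems we study the finite length module $M=\bigoplus_k H^1(\P^r,\mathcal{I}_X(k))$ directly, instead of projecting $X$ to a hypersurface. We bound its top degree by data attached to single points $p\in\P^r$. Each point can then be examined with a projection that is general \emph{for that point}, and the complicated fibers of a fixed projection never appear. At a singular point, the bound on the Loewy length used in \cite{Ni} and \cite{NP} is replaced by a bound on the vanishing order of global sections (Proposition \ref{order}).

The algebraic part of the argument may be useful elsewhere. Put $V:=H^0(\P^r,\sO_{\P^r}(1))$ and $S:=\Sym V$, and let $V_p\subseteq V$ be the space of linear forms vanishing at $p$. For a graded $S$-module $M$ of finite length, set
$$
o_b(p):=\dim VM_{b-1}/V_pM_{b-1}.
$$
This is an upper semicontinuous function of $p$. Let $m_b$ be the maximum of $o+\dim Z$, taken over all integers $o\geq1$ and all subvarieties $Z\subseteq\P^r$ of positive dimension on which $o_b\geq o$. If there is no such pair $(o,Z)$, set $m_b:=1$.

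\begin{theorem}\label{module}
Let $M\neq0$ be a graded $S$-module of finite length with $\mu$ minimal generators, all of positive degree, and with relations generated in degrees at most $s+1$. Then
$$
M_k=0\quad\text{for all } k>\mu+m_2+\cdots+m_s.
$$
\end{theorem}

For $s=1$ this is Fitting's lemma, and it is exact for a complete intersection of forms of equal degree. The use of Eagon-Northcott type complexes to bound regularity goes back to \cite{GLP}; see \cite{CFN} for modules. Our contribution is to discard the terms of large degree in the Buchsbaum-Rim complex and to show that the resulting homology has small support.

\medskip

Section \ref{modulesec} contains the proof of Theorem \ref{module}. Section \ref{singsec} concerns sections supported at a rational singularity. In Section \ref{fibersec} we bound the numbers $m_b$ using fibers of general projections, and in Section \ref{proofsec} we deduce the regularity bounds.

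\section{Regularity of Finite Length Modules}\label{modulesec}

\noindent The aim of this section is to prove Theorem \ref{module}. Take a minimal presentation $\varphi\colon P_1\to P_0$ of $M$. Choose homogeneous bases $y_1,\ldots,y_\mu$ of $P_0$ and $\{f_\nu\}$ of $P_1$, with $\deg y_\lambda=\alpha_\lambda$ and $\deg f_\nu=\delta_\nu$. An entry $\varphi_{\lambda\nu}$ can be nonzero only if $\alpha_\lambda<\delta_\nu$. No row or column of $\varphi$ vanishes, so
$$
1\leq\alpha_\lambda\leq s\quad\text{and}\quad 2\leq\delta_\nu\leq s+1.
$$

We use the same letters for the associated bundles on $\P^r$. There $\varphi$ is surjective, its kernel $N$ is a vector bundle, and $M_k$ embeds in $H^1(\P^r,N(k))$. The Buchsbaum-Rim complex \cite[Theorem A2.10]{E} gives a resolution $B_\bullet\to N$ with
$$
B_i=\wedge^{\mu+1+i}P_1\otimes(\Sym^iP_0)^*\otimes\det P_0^*\qquad(i\geq0).
$$
The bundle $B_i$ has a basis indexed by pairs $(J,u)$. Here $J$ is a set of $\mu+1+i$ column indices, and $u=(u_1,\ldots,u_\mu)$ is a vector of nonnegative integers with sum $i$. The differential sends $(J,u)$ to the sum, with signs, of the elements obtained by removing some $\nu$ from $J$, lowering some $u_\lambda>0$ by one, and multiplying by $\varphi_{\lambda\nu}$.

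For $2\leq b\leq s$, define
$$
c_b(J,u):=\#\{\nu\in J\mid\delta_\nu>b\}-\sum_{\alpha_\lambda\geq b}(1+u_\lambda).
$$
Let $L_i\subseteq B_i$ be spanned by the basis elements with $c_b\leq m_b$ for all $b$.

\begin{lemma}\label{sub}
The bundles $L_i$ form a subcomplex of $B_\bullet$ that does not depend on the homogeneous bases. Moreover, $\mathbb{H}^1(\P^r,L_\bullet(k))=0$ for $k>\mu+m_2+\cdots+m_s$.
\end{lemma}

\begin{proof}
Give weight $0$ to the submodule of $P_1$ generated in degrees $\leq b$ and to the submodule of $P_0$ generated in degrees $<b$. Give weight $1$ to the two quotients. Then $c_b$ is the weight for the induced increasing filtration of $B_i$, which shows that $L_i$ is independent of the bases.

Suppose that $\alpha_\lambda<\delta_\nu$. Removing $\nu$ and lowering $u_\lambda$ decreases $c_b$ by one if $\alpha_\lambda<b<\delta_\nu$, and leaves it unchanged otherwise. Hence $L_\bullet$ is a subcomplex.

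The element $(J,u)$ of $B_i$ spans a copy of $\sO_{\P^r}(-w)$, where
$$
w=\sum_{\nu\in J}\delta_\nu-\sum_\lambda(1+u_\lambda)\alpha_\lambda=\mu+2+i+\sum_{b=2}^sc_b(J,u).
$$
For $k$ in the stated range, $L_i(k)$ is therefore a sum of line bundles of degree at least $-1-i$. Thus $H^{1+i}(\P^r,L_i(k))=0$ for all $i\geq 0$.
\end{proof}

The quotient $Q_\bullet:=B_\bullet/L_\bullet$ is again a bounded complex of vector bundles. We examine it one fiber at a time.

\begin{lemma}\label{quot}
If $H_i(Q_\bullet\otimes\C(p))\neq0$, then $o_b(p)\geq\max\{1,m_b-i\}$ for some $b$ with $2\leq b\leq s$.
\end{lemma}

\begin{proof}
Write $S/V_pS=\C[t]$. By the graded Smith normal form, we may choose the bases so that, modulo $V_p$,
$$
\varphi(f_\lambda)=t^{\delta_\lambda-\alpha_\lambda}y_\lambda\ \text{ for }\lambda\leq\mu,\qquad\varphi(f_\nu)=0\ \text{ for }\nu>\mu.
$$
Say that $\lambda\leq\mu$ \emph{crosses} $b$ if $\alpha_\lambda<b<\delta_\lambda$. Exactly $o_b(p)$ indices cross $b$.

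At $p$ we set $t=1$. The differential becomes a sum $\partial_1+\cdots+\partial_\mu$ of anticommuting operators, where $\partial_\lambda$ removes $\lambda$ from $J$ and lowers $u_\lambda$. Put $\varepsilon_\lambda=1$ if $\lambda\in J$ and $\varepsilon_\lambda=0$ otherwise. The data
$$
v_\lambda:=u_\lambda+1-\varepsilon_\lambda\geq0,\qquad J_0:=J\setminus\{1,\ldots,\mu\}
$$
are preserved by the differential, and $\#J_0=1+\sum v_\lambda$. So $Q_\bullet\otimes\C(p)$ is a direct sum of complexes indexed by $(J_0,v)$. Fix a summand $C_\bullet$ with $H_i(C_\bullet)\neq0$.

Call $\lambda$ \emph{active} if $v_\lambda>0$. For an active index, $(\varepsilon_\lambda,u_\lambda)$ is $(1,v_\lambda)$ or $(0,v_\lambda-1)$. For any other index it is $(1,0)$. A basis element of $C_i$ satisfies
\begin{equation}\label{cb}
\begin{split}
c_b&=\#\{\nu\in J_0\mid\delta_\nu>b\}-\sum_{\alpha_\lambda\geq b}v_\lambda+\sum_{\lambda\text{ crosses }b}\varepsilon_\lambda\\
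&\leq1+\sum_{\delta_\lambda\leq b}v_\lambda+\sum_{\lambda\text{ crosses }b}(u_\lambda+1)
\ \leq\ 1+i+o_b(p)+\sum_{\delta_\lambda\leq b}v_\lambda.
\end{split}
\end{equation}

If no index is active, then $i=0$ and $C_\bullet$ has a single basis element. It has $c_b>m_b$ for some $b$, so \eqref{cb} gives $o_b(p)\geq m_b\geq1$.

Otherwise, choose an active index $\lambda_0$ with $\delta_{\lambda_0}$ minimal. The operator $\partial_{\lambda_0}$ does not increase any $c_b$, so it maps the part of $C_\bullet$ with $\varepsilon_{\lambda_0}=1$ onto the part with $\varepsilon_{\lambda_0}=0$. The kernel of this surjection is a subcomplex of $C_\bullet$, and the quotient is the cone of an isomorphism. Hence the kernel is nonzero in degree $i$. This gives a basis element of degree $i$ outside $L_\bullet$ whose image under $\partial_{\lambda_0}$ is, up to sign, a basis element of $L_\bullet$. That element has $c_b=m_b+1$ for some $b$ crossed by $\lambda_0$. In particular $o_b(p)\geq1$. Since $b<\delta_{\lambda_0}$, no active index has $\delta_\lambda\leq b$. Now \eqref{cb} gives $m_b\leq i+o_b(p)$.
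\end{proof}

\begin{proof}[Proof of Theorem \ref{module}]
If $H_i(Q_\bullet\otimes\C(p))=0$, then the homology sheaf $\mathcal{H}_i(Q_\bullet)$ vanishes near $p$. By Lemma \ref{quot}, each irreducible component $Z$ of $\Supp\mathcal{H}_i(Q_\bullet)$ lies in one of the closed sets $\{o_b\geq\max\{1,m_b-i\}\}$. If $\dim Z>0$, the definition of $m_b$ gives $m_b\geq(m_b-i)+\dim Z$. So $\dim Z\leq i$ in all cases.

It follows that $H^{1+i}(\P^r,\mathcal{H}_i(Q_\bullet)(k))=0$ for all $i\geq0$, and hence $\mathbb{H}^1(\P^r,Q_\bullet(k))=0$ for every $k$. Together with Lemma \ref{sub}, this gives $H^1(\P^r,N(k))=0$ for $k>\mu+m_2+\cdots+m_s$.
\end{proof}

\section{Vanishing Orders at Rational Singularities}\label{singsec}

\noindent In this section we bound the order at $p$ of a section of $\sO_X(k)$ that vanishes at all the other points of a general finite linear section through $p$. This is the only place where rational singularities are used.

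Let $X\subseteq\P^r$ be a non-degenerate projective variety of dimension $n$ and codimension $e\geq2$. Call a point $p\in\P^r$ \emph{admissible} if $X$ is not a cone with vertex $p$, and either $p\notin X$ or $X$ has at worst a rational singularity at $p$. Fix such a point. Projection from $p$ gives a generically finite morphism
$$
\Bl_pX\longrightarrow X'\subseteq\P^{r-1},
$$
whose degree we denote by $a$. We must allow $a>1$.

Choose general $x_1,\ldots,x_n\in V_p$. They cut $X'$ in a reduced finite set $\Gamma'\subseteq\P^{e-1}$, which spans $\P^{e-1}$ and is in linearly general position \cite[III.1]{ACGH}. They cut $X$ in a finite scheme
$$
\Gamma=\Gamma_p\sqcup\coprod_{q\in\Gamma'}\Gamma_q.
$$
Here $\Gamma_p$ is supported at $p$, and is empty if $p\notin X$. Each $\Gamma_q$ consists of $a$ reduced smooth points of $X$, different from $p$, on the line $\ell_q$ through $p$ that corresponds to $q$.

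Choose $x_0\in V$ vanishing nowhere on $\Gamma\cup\{p\}$, and use it to trivialize $\sO(1)$ near these points. Put
$$
A:=H^0(\sO_\Gamma)=A_p\times A',\qquad U_k:=\operatorname{im}\big(H^0(X,\sO_X(k))\to A\big),
$$
where $A_p=H^0(\sO_{\Gamma_p})$. We regard the powers of the maximal ideal $\fm$ of $A_p$ as ideals of $A$, with $\fm^0=A_p$. If $p\notin X$, they are all zero.

\begin{proposition}\label{order}
Let $p$ be admissible and $k\geq0$.
\begin{enumerate}[\indent$(1)$]
\item We have $U_k\cap\fm^{j}=0$ for $j=\max\{0,k-a+1\}$.
\item If $k<a$ and $f\in H^0(X,\sO_X(k))$, then each $f|_{\Gamma_q}$ is the restriction of a unique form of degree $k$ on $\ell_q$. The value of this form at $p$ is independent of $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\widetilde{X}'\to X'$ be a resolution of singularities, and let $Y\to\widetilde{X}'$ be the pull-back of the $\P^1$-bundle $\Bl_p\P^r\to\P^{r-1}$. Write $H$ and $H'$ for the pull-backs of the hyperplane classes of $\P^r$ and $\P^{r-1}$. The section $\sigma\subseteq Y$ lying over $p$ satisfies $\sigma\sim H-H'$.

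The strict transform $\widehat{X}\subseteq Y$ of $X$ is a prime divisor of degree $a$ on the fibers. The morphism $\pi\colon\widehat{X}\to X$ is projective and birational, and the ideal of $p$ generates $\sO_{\widehat{X}}(-E)$, where $E:=\sigma|_{\widehat{X}}$. The divisor $(a-1)\sigma-\widehat{X}$ has degree $-1$ on the fibers. Hence, for all integers $i$ and $\kappa$,
\begin{equation}\label{split}
H^i\big(\widehat{X},\kappa H'+(a-1)E\big)=H^i\big(Y,\kappa H'+(a-1)\sigma\big)=\bigoplus_{l=0}^{a-1}H^i\big(\widetilde{X}',(\kappa-l)H'\big).
\end{equation}
Suppose that $i<n$ and $\kappa\leq a-1$. Since $H'$ is nef and big on $\widetilde{X}'$, the summands with $l>\kappa$ vanish by the Kawamata-Viehweg theorem. The remaining summands come from $H^i(Y,\kappa H)$. Thus the composition
\begin{equation}\label{surj}
H^i(Y,\kappa H)\longrightarrow H^i(\widehat{X},\kappa H)\longrightarrow H^i\big(\widehat{X},\kappa H+(a-1-\kappa)E\big)
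\end{equation}
is surjective.

Take $i=0$ and $\kappa=k<a$. The second map in \eqref{surj} is injective, so $\pi^*f$ extends to a section of $\sO_Y(kH)$. This section is constant along $\sigma$, and a form of degree $k<a$ on a line is determined by its values at $a$ points. This proves (2).

For (1) we may assume that $p\in X$. Let $g\in U_k\cap\fm^j$, and use the same letter for a lift of $g$ to $\fm_{X,p}^j$. Put $\kappa:=k-n$ and consider the local cohomology class
$$
\eta:=\Big[\frac{g}{x_1\cdots x_n}\Big]\in H^n_p(X,\sO_X(\kappa)).
$$
Since $\sO_{X,p}$ is Cohen-Macaulay, $g=0$ in $A_p$ if $\eta=0$. Set $\mathcal{L}:=\sO_{\widehat{X}}(\kappa H)$. The pull-back map $H^n_p(X,\sO_X(\kappa))\to H^n_E(\widehat{X},\mathcal{L})$ is injective, because by rationality its composition with the pull-back to a resolution of $\widehat{X}$ is an isomorphism. So it suffices to prove that $\pi^*\eta=0$. Put
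$$
c:=\max\{0,a-1-\kappa\}\geq n-j,\qquad\mathcal{L}':=\mathcal{L}(cE).
$$
We first show that $\pi^*\eta$ maps to zero in both $H^n(\widehat{X},\mathcal{L})$ and $H^n_E(\widehat{X},\mathcal{L}')$.

The Koszul complex of $x_1,\ldots,x_n$ on $X$ resolves $\sO_\Gamma(k)$. Its iterated connecting map $A\to H^n(X,\sO_X(\kappa))$ sends $g$, up to sign, to the image of $\eta$. This map kills $U_k$, which gives the first assertion.

For the second, take an affine neighborhood $\Omega$ of $p$ on which $x_0\neq0$ and which meets $\Gamma$ only at $p$. The image of $E$ in $X'$ has dimension less than $n$, so it misses $\Gamma'$. Hence the open sets $\Omega_i\subseteq\pi^{-1}(\Omega)$ on which $x_i$ generates $\sO_{\widehat{X}}(-E)$, for $1\leq i\leq n$, cover $\pi^{-1}(\Omega)$. The class $\pi^*\eta$ is the coboundary of the class in $H^{n-1}(\pi^{-1}(\Omega)\setminus E,\mathcal{L})$ given by the \v{C}ech cocycle $g/(x_1\cdots x_n)$ for the cover $\{\Omega_i\setminus E\}$. On $\Omega_1\cap\cdots\cap\Omega_n$ this fraction is a section of $\mathcal{L}((n-j)E)\subseteq\mathcal{L}'$. So the class extends to $H^{n-1}(\pi^{-1}(\Omega),\mathcal{L}')$, and its coboundary in $H^n_E(\widehat{X},\mathcal{L}')$ is zero.

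By the second assertion, $\pi^*\eta$ is the image of some $\xi\in H^{n-1}(\widehat{X},\mathcal{L}'/\mathcal{L})$. By the first, $\xi$ maps to zero in $H^n(\widehat{X},\mathcal{L})$. On the other hand, $H^{n-1}(\widehat{X},\mathcal{L})\to H^{n-1}(\widehat{X},\mathcal{L}')$ is surjective, trivially if $c=0$ and by \eqref{surj} if $c>0$. Therefore $H^{n-1}(\widehat{X},\mathcal{L}'/\mathcal{L})\to H^n(\widehat{X},\mathcal{L})$ is injective. Hence $\xi=0$ and $\pi^*\eta=0$.
\end{proof}

\begin{remark}
The local computation above is modeled on the proof of the Brian\c{c}on-Skoda theorem by Lipman and Teissier \cite{LT}. By itself it gives $\fm^n=0$, which for $n=3$ is the bound on the Loewy length used in \cite{NP}. The global input \eqref{surj} replaces $n$ by a number that depends on the degree of the section.
\end{remark}

\section{Hilbert Functions of Fibers of a General Projection}\label{fibersec}

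\noindent We now estimate the numbers $m_b$. In this section $X\subseteq\P^r$ is non-degenerate of codimension $e\geq2$, has rational singularities outside a finite set, and satisfies \eqref{star}. Let $R$ be its homogeneous coordinate ring, and put
$$
T:=\bigoplus_{k\geq0}H^0(X,\sO_X(k)),\qquad M:=T/R=\bigoplus_{k\geq1}H^1(\P^r,\mathcal{I}_X(k)).
$$
From now on $\mu$, $o_b$ and $m_b$ refer to this module $M$.

Let $W\subseteq V$ be spanned by a system of parameters $x_0,\ldots,x_n$ of $T$. Since $T$ is Cohen-Macaulay, the numbers $h_b:=\dim(T/WT)_b$ do not depend on $W$ and add up to $d$. The largest $b$ with $h_b\neq0$ is $s=\reg(\sO_X)$, which is also the regularity of the $S$-module $T$. For $b\geq1$, put
$$
\gamma_b:=\dim VT_{b-1}/WT_{b-1}=h_b-\dim M_b/VM_{b-1}.
$$
The second expression shows that $\gamma_b$ is also independent of $W$, so we may choose $W$ to suit each point. We have $h_0=1$ and $\gamma_1=e$, and therefore
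\begin{equation}\label{degree}
d=1+e+\mu+\gamma_2+\cdots+\gamma_s.
\end{equation}

Let $\Gamma$ be the fiber of the projection $(x_0:\cdots:x_n)\colon X\to\P^n$ cut out by $x_1,\ldots,x_n$. As $x_0$ is a nonzerodivisor on $T/(x_1,\ldots,x_n)T$, the degree $k$ part of this ring is the image $U_k$ of $T_k$ in $H^0(\sO_\Gamma)$. In particular $\dim U_k=h_0+\cdots+h_k$.

We begin with a variant of Castelnuovo's argument.

\begin{lemma}\label{uniform}
Let $W$ be general and $1\leq b\leq s$. Then the image of $R_b$ in $(T/WT)_b$ has dimension at least $\min\{e,h_b+\cdots+h_s\}$. Consequently $\gamma_b\geq e$ for $b<s$, and $\gamma_s\geq\min\{e,h_s\}$.
\end{lemma}

\begin{proof}
Put $t:=\min\{e,h_b+\cdots+h_s\}$ and $u:=\dim U_{b-1}\leq d-t$. For general $x_1,\ldots,x_n$, the fiber $\Gamma\subseteq\P^e$ consists of $d$ points in linearly general position, and the monodromy group is the full symmetric group \cite[III.1]{ACGH}. Some $d-t$ of the points impose $u$ conditions on $T_{b-1}$, so by monodromy any $d-t$ of them do.

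Choose a linear form $\ell$ vanishing at exactly $t$ points of $\Gamma$. Then $\ell T_{b-1}|_\Gamma$ has dimension $u$ and vanishes at these $t$ points, which impose independent conditions on $R_b$. Hence $(R_b+\ell T_{b-1})|_\Gamma$ has dimension at least $u+t$. By semicontinuity the same holds with a general $x_0$ in place of $\ell$, which is the first assertion.

It follows that $t\leq\gamma_b\leq h_b$. If $b<s$, then $h_b<h_b+\cdots+h_s$, which forces $t=e$.
\end{proof}

The next estimate holds at special points too. It uses Hopf's lemma \cite[III.1]{ACGH}: if a bilinear map $F_1\times F_2\to F_3$ of finite-dimensional complex vector spaces, with $F_1,F_2\neq0$, is nonzero on every pair of nonzero vectors, then $\dim F_3\geq\dim F_1+\dim F_2-1$.

\begin{proposition}\label{point}
Let $b\geq2$, and let $p$ be an admissible point with $o_b(p)>0$. Then
$$
\gamma_b\geq o_b(p)+e-1.
$$
\end{proposition}

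\begin{proof}
We use the forms $x_0,\ldots,x_n$ and the notation of Section \ref{singsec}. The $e$-dimensional space $\overline{V}_p:=V_p/\langle x_1,\ldots,x_n\rangle$ acts on $A$ by multiplication. Put
$$
P:=\C\cdot1+V_pU_{b-1}\subseteq U_b.
$$
This space contains the image of $R_b$. Since $R_b\subseteq\C x_0^b+V_pT_{b-1}$, we have
$$
\gamma_b=\dim(U_{b-1}+V_pU_{b-1})-\dim U_{b-1},\qquad o_b(p)=\dim(U_{b-1}+V_pU_{b-1})-\dim P.
$$
So $P\neq U_b$, and we have to show that
\begin{equation}\label{goal}
\dim P\geq\dim U_{b-1}+e-1.
\end{equation}

Suppose first that $a>b$. By Proposition \ref{order} (1), $U_{b-1}$ injects into $A'$. Fix $z\in\overline{V}_p$ vanishing at no point of $\Gamma'$. The image of $zU_{b-1}$ in $A'$ then has dimension $\dim U_{b-1}$. Assume that $z'=zf$ in $A'$ for some $z'\in\overline{V}_p$ and $f\in U_{b-1}$. On $\Gamma_q$, the section $f$ agrees with the form $(z'/z)(q)\,x_0^{b-1}$. By Proposition \ref{order} (2), $(z'/z)(q)$ does not depend on $q$. Since $\Gamma'$ spans $\P^{e-1}$, we get $z'\in\C z$. Thus the image of $zU_{b-1}+\overline{V}_p\cdot1\subseteq P$ in $A'$ has dimension at least $\dim U_{b-1}+e-1$.

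Now suppose that $a\leq b$, and put $j:=b-a$. Proposition \ref{order} (1) gives
\begin{equation}\label{disjoint}
U_{b-1}\cap\fm^j=0\quad\text{and}\quad U_b\cap\fm^{j+1}=0.
\end{equation}
Consider the spaces of functionals
$$
\Phi:=\big(A/(P+\fm^{j+1})\big)^*,\qquad\Sigma:=\big(A/(U_{b-1}+\fm^j)\big)^*.
$$
We have $\Phi\neq0$, by \eqref{disjoint} and because $P\neq U_b$. There is a bilinear map
$$
\overline{V}_p\times\Phi\longrightarrow\Sigma,\qquad(z,\phi)\longmapsto\phi(z\,\cdot\,).
$$

Assume that $z\neq0$ and $\phi(z\,\cdot\,)=0$. Then $\phi$ factors through
$$
A/(zA+\fm^{j+1})=A_p/(zA_p+\fm^{j+1})\times\prod_{q\in I}H^0(\sO_{\Gamma_q}),
$$
where $I:=\{q\in\Gamma'\mid z(q)=0\}$. We claim that $R_b$, viewed as the space of polynomials of degree at most $b$ in $V_p$, maps onto this ring. Polynomials of degree at most $j$ map onto the first factor. The points of $I$ are linearly independent, so for $q\in I$ we can choose $w\in V_p$ that vanishes on $I\setminus\{q\}$ but not at $q$. The $a$ powers $w^{j+1},\ldots,w^b$ vanish in every factor except $H^0(\sO_{\Gamma_q})$. They span that factor, since $w$ takes $a$ distinct nonzero values on $\Gamma_q$. This proves the claim. As $\phi$ kills $P$, we conclude that $\phi=0$.

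Hopf's lemma and \eqref{disjoint} now give
$$
e-1\leq\dim\Sigma-\dim\Phi=\dim P-\dim U_{b-1}-\dim\fm^j/\fm^{j+1},
$$
and \eqref{goal} follows.
\end{proof}

Combining the two estimates gives the main result of this section.

\begin{theorem}\label{level}
For each $b$ with $2\leq b\leq s$, either $m_b=1\leq\gamma_b$ or $\gamma_b-m_b\geq e-n-1$.
\end{theorem}

\begin{proof}
We have $\gamma_b\geq1$ by Lemma \ref{uniform}. Suppose that $m_b>1$. Then $m_b=o+\dim Z$, where $\dim Z\geq1$ and $o_b\geq o\geq1$ on $Z$. In particular $M\neq0$.

Note that $X$ is not a cone. Indeed, $X$ is locally Cohen-Macaulay because $T$ is Cohen-Macaulay. A cone that is Cohen-Macaulay at a vertex has a Cohen-Macaulay coordinate ring, which would give $M=0$. Since $Z$ is infinite, it therefore contains an admissible point, and Proposition \ref{point} gives
$$
\gamma_b\geq o+e-1.
$$
This proves the theorem when $\dim Z\leq n$. It also shows that $h_b\geq e$.

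Now let $\dim Z\geq n+1$. Take a general $W$, and let $\Lambda\subseteq\P^r$ be its zero locus. Then $Z\cap\Lambda$ is nonempty of dimension at least $\dim Z-n-1$. Put $D:=VM_{b-1}/WM_{b-1}$. For $p\in Z\cap\Lambda$, the functionals that kill $V_pM_{b-1}$ form a subspace of $D^*$ of dimension at least $o$. The subspaces attached to distinct points $p$ and $p'$ meet only in zero, because $V_p+V_{p'}=V$. So the variety of pairs consisting of a point $p\in Z\cap\Lambda$ and a line in the corresponding subspace injects into the projective space of lines in $D^*$. Comparing dimensions, we find
$$
\dim D\geq o+\dim Z-n-1.
$$
Finally, the kernel of the surjection $VT_{b-1}/WT_{b-1}\to D$ is the image of $R_b$. It has dimension at least $e$ by Lemma \ref{uniform}. Hence $\gamma_b\geq e+\dim D\geq m_b+e-n-1$.
\end{proof}

\section{Proofs of the Regularity Bounds}\label{proofsec}

\noindent It remains to put Theorems \ref{module} and \ref{level} together. A hypersurface has regularity $d$, so we may assume that $e\geq2$ and keep the notation of Section \ref{fibersec}.

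\begin{lemma}\label{regbound}
We have
$$
\reg(X)\leq d-e+1-\sum_{b=2}^s(\gamma_b-m_b).
$$
\end{lemma}

\begin{proof}
By \eqref{degree}, the right side equals $\rho+1$, where $\rho:=1+\mu+m_2+\cdots+m_s$. Each $m_b$ is at least $1$, so $\rho\geq s$ and $\sO_X$ is $\rho$-regular. It remains to show that $M_\rho=0$, and we may assume that $M\neq0$.

The $S$-module $T$ has regularity $s$, so its relations are generated in degrees at most $s+1$. The element $1$ is a minimal generator of $T$, and deleting its row from a minimal presentation of $T$ gives a presentation of $M$. Thus $M$ is generated in positive degrees, with relations generated in degrees at most $s+1$. Theorem \ref{module} gives $M_\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The condition $r\geq2n+1$ says that $e\geq n+1$. By Theorem \ref{level}, every term $\gamma_b-m_b$ in Lemma \ref{regbound} is nonnegative. Hence $\reg(X)\leq d-e+1$.
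\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In cases (1) and (2), $X$ has rational singularities \cite[Theorem 5.22]{KM}. Kawamata-Viehweg vanishing on a resolution then gives $H^i(X,\sO_X(k))=0$ for $i<n$ and $k<0$. Its version for klt pairs gives the vanishing for $i>0$ when $k\geq0$ in case (1), and when $k>0$ in case (2). So \eqref{star} holds in both cases. In case (3), the projection changes neither $X$ nor $\sO_X(1)$. Theorem \ref{main} therefore applies in all three cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $e\leq n$, then each of the $s-1$ terms $\gamma_b-m_b$ is at least $e-n-1$ by Theorem \ref{level}. So (1) follows from Lemma \ref{regbound}.

For (2), note that the sectional genus equals $\sum_{b\geq1}(b-1)h_b$. If it is at least $2$, then either $s\geq3$, or $s=2$ and $h_2\geq2$. In both cases $\gamma_2\geq2$ by Lemma \ref{uniform}. Since $e\geq n+2$, Theorem \ref{level} gives $\gamma_2-m_2\geq1$, and all the other terms are nonnegative. Lemma \ref{regbound} yields $\reg(X)\leq d-e$.
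\end{proof}

\begin{remark}\label{limits}
Theorem \ref{module} and Proposition \ref{order} require neither \eqref{star} nor $r\geq2n+1$. Condition \eqref{star} is needed for \eqref{degree}: without it, $T/WT$ has length greater than $d$, and our argument no longer bounds the number of generators of $M$. The condition $r\geq2n+1$ is used only to obtain $m_b\leq\gamma_b$. We do not know whether this inequality holds for $e\leq n$. If it does, then Lemma \ref{regbound} gives Theorem \ref{main} in every codimension.
\end{remark}

\end{document}
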